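\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, mathrsfs, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\n}{\Vert}
\newcommand{\s}{^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Dom}{\mathsf{D}}
\allowdisplaybreaks

\begin{document}

\title[Conditions for second quantisation]{Necessary and Sufficient Conditions for the Second Quantisation of Skew Convolution Products}
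\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu_1$ and $\mu_2$ be infinitely divisible measures on Banach spaces and let $T$ be a Borel map, not necessarily linear, such that $T(\mu_1)*\rho=\mu_2$. We prove that the associated transition operator is the second quantisation of a contraction if and only if both $\rho$ and the image of $\mu_1$ on the graph of $T$ are infinitely divisible. We also determine when it is the second quantisation of a closed operator. For linear $T$, the representation holds for every admissible $\mu_2$ precisely when $T(\mu_1)$ is Gaussian, so that a conjecture of Applebaum and van Neerven is false without a hypothesis on $\rho$. No such hypothesis is needed if the chaos expansion maps $L^2(\mu_2)$ onto the whole Fock space.
\end{abstract}

\maketitle

\section{Introduction}

A transition of an Ornstein-Uhlenbeck process with L\'evy noise consists of applying a map and then adding an independent random vector. Applebaum and van Neerven \cite{AN1} formalised this as follows. Given probability measures $\mu_1$ and $\mu_2$ on Banach spaces $E_1$ and $E_2$, a Borel map $T:E_1\to E_2$ is a {\it skew map} if
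$$T(\mu_1)*\rho=\mu_2$$
for some probability measure $\rho$, the {\it skew convolution factor}. The formula
$$P_Tf(x)=\int_{E_2}f(T(x)+y)\,\rho(dy)$$
then defines a contraction from $L^2(E_2,\mu_2)$ to $L^2(E_1,\mu_1)$. If $\mu_k$ is infinitely divisible, the chaos expansion gives an isometry $J_k$ from $L^2(E_k,\mu_k)$ into a symmetric Fock space. The problem of second quantisation is to decide whether
\begin{equation}\label{eq:SQ}
J_1P_T=\Gamma(A)J_2
\end{equation}
for some operator $A$ between the one-particle spaces.

For Ornstein-Uhlenbeck semigroups, such representations are due to Chojnowska-Michalik and Goldys \cite{CMG} and van Neerven \cite{vN} in the Gaussian case, and to Peszat \cite{Pesz} in the pure jump case. Linear skew maps between two Gaussian or two pure jump measures are treated in \cite[Theorems 3.5 and 4.4]{AN1}, and it is conjectured in \cite[Remark 4.5]{AN1} that these results extend to all infinitely divisible $\mu_1$ and $\mu_2$. The most general result known to us is in the sequel \cite{AN2}, where \eqref{eq:SQ} is proved under two assumptions: $T$ is linear and $\rho$ is infinitely divisible. An example of Rosi\'nski included there shows that the second assumption is not automatic. Whether either assumption is needed for \eqref{eq:SQ} is not decided.

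In this paper we solve the problem for arbitrary Borel skew maps between arbitrary infinitely divisible measures. Our main result, Theorem \ref{thm:main}, states that \eqref{eq:SQ} holds with a contraction $A$ if and only if $\rho$ is infinitely divisible and $T$ is {\it $\mu_1$-affine}. The latter means that $T$ has constant increments along the Cameron-Martin directions and the jumps of $\mu_1$. It is weaker than linearity, and it is equivalent to the infinite divisibility of $(X_1,T(X_1))$, where $X_1$ has law $\mu_1$. Factors which are not infinitely divisible are covered by Theorem \ref{thm:closed}: \eqref{eq:SQ} holds with a closed operator $A$ if and only if $T$ is $\mu_1$-affine and the L\'evy measure of $T(\mu_1)$ is absolutely continuous with respect to that of $\mu_2$.

We then ask when the hypothesis on $\rho$ can be dropped. In Section \ref{sec:fail} we show that whenever $T$ is linear and $T(\mu_1)$ is not Gaussian, there is a $\mu_2$ for which no closed $A$ exists. Thus the conjecture is false in its unrestricted form. It also turns out that \cite[Theorem 4.4]{AN1} requires the infinite divisibility of $\rho$ as an additional hypothesis; this holds in the applications to L\'evy driven equations, which are therefore unaffected. In Section \ref{sec:chaotic} we show that the hypothesis is automatic if $J_2$ is surjective, as it is for Gaussian measures and for laws of L\'evy processes on path space.

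Our approach rests on the fact that $J_k$ turns the exponential martingale vectors of \cite{AN1} into exponential vectors, and that the latter can be recognised by their behaviour under translations. The link between infinite divisibility and exponential vectors is classical; see \cite{Gui,PS}. A relative of our main theorem is the result of Roy \cite[Theorem 4.5]{Roy} that a joining of two Poisson suspensions is infinitely divisible exactly when its Markov operator is a second quantisation. There the Fock isometries are unitary. In our setting they need not be, and the corresponding statement is false (Example \ref{ex:Laplace}). Probability measures with a signed L\'evy measure, on which our counterexamples are based, go back to L\'evy, Cram\'er and Linnik; see \cite{Cr,LPS,LO}.

\vspace{5pt}

{\it Notation}. The spaces $E$, $E_1$, $E_2$, $F$ are separable real Banach spaces and all measures on them are Borel. Radon measures on general Banach spaces are covered by passing to separable subspaces. All $L^2$-spaces are complex, with inner product $(\cdot|\cdot)$ linear in the first variable. For a real Hilbert space $H$, we write $[\cdot,\cdot]$ for the inner product and for its bilinear extension to the complexification $H_\C$. For $x\s\in E\s$, the function $x\mapsto\exp(i\lb x,x\s\rb)$ is denoted by $e^{ix\s}$. Countably many of these functions suffice to separate the points of $E$.

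\section{Infinitely divisible measures and associated Fock spaces}\label{sec:Fock}

Let $\mu$ be a probability measure on $E$. For a Borel function $\varphi:E\to\R$ with $\E_\mu e^{i\varphi}\ne0$, the {\it exponential martingale vector} $K_{\mu,\varphi}$ is the function $e^{i\varphi}/\E_\mu e^{i\varphi}$. Suppose that $\wh\mu$ has no zeros. Then the vectors $K_{\mu,x\s}$, $x\s\in E\s$, are total in $L^2(E,\mu)$. Write $\wh\mu=e^{\psi}$ with $\psi$ norm continuous and $\psi(0)=0$, and put
$$k_\mu(x\s,y\s):=\psi(x\s-y\s)-\psi(x\s)-\psi(-y\s).$$
This kernel is additive under convolution of measures, and
\begin{equation}\label{eq:KK}
(K_{\mu,x\s}|K_{\mu,y\s})=\exp k_\mu(x\s,y\s),\qquad k_\mu(x\s,x\s)=-2\log|\wh\mu(x\s)|\ge0.
\end{equation}

If $\mu$ is infinitely divisible, the L\'evy-Khintchine formula \cite{Lin} reads
$$\psi(x\s)=i\lb a,x\s\rb-\tfrac12\n j\s x\s\n_H^2+\int_E\big(e^{i\lb x,x\s\rb}-1-i\lb x,x\s\rb\one_{\{\n x\n\le1\}}\big)\,\nu(dx).$$
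Here $a\in E$, $H$ is the reproducing kernel Hilbert space of the centred Gaussian part $\gamma$ of $\mu$, and $j:H\to E$ is the inclusion. The L\'evy measure $\nu$ has no mass at $0$, is finite outside each ball around $0$, and integrates $1\wedge\lb\cdot,x\s\rb^2$. We define
$$\H_\mu:=H_\C\oplus L^2(E,\nu),\qquad b_\mu(x\s):=(ij\s x\s,\ e^{ix\s}-1)\in\H_\mu.$$
A direct computation gives
\begin{equation}\label{eq:kb}
k_\mu(x\s,y\s)=(b_\mu(x\s)|b_\mu(y\s)).
\end{equation}
It is shown in the appendix that the vectors $b_\mu(x\s)$ are total in $\H_\mu$.

We need the following form of Schoenberg's correspondence.

\begin{lemma}\label{lem:Sch}
A probability measure $\mu$ whose characteristic function has no zeros is infinitely divisible if and only if $k_\mu$ is positive semidefinite.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:kb}. Conversely, if $k_\mu$ is positive semidefinite, then by Schur's product theorem so is the kernel
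$$e^{t\psi(x\s-y\s)}=e^{t\psi(x\s)}\,\overline{e^{t\psi(y\s)}}\,e^{tk_\mu(x\s,y\s)}$$
for every $t>0$. By Bochner's theorem, all finite dimensional projections of $\mu$ are infinitely divisible. This implies that $\mu$ is infinitely divisible \cite[Theorem 3.13]{Rie}.
\end{proof}

For the rest of this section $\mu$ is infinitely divisible. Let $\P_\Pi$ be the law of a Poisson random measure with intensity $\nu$ on the space $\N(E)$ of integer-valued measures, and let $\P=\gamma\otimes\P_\Pi$. By the L\'evy-It\^o decomposition \cite{RvG}, $\mu$ is the law under $\P$ of
$$X(g,\eta)=a+g+\int_Ex\,\bar\eta(dx),$$
where the bar indicates compensation on the unit ball. The Cameron-Martin theorem and Mecke's formula imply that the image of $\P$ under $(g,\eta)\mapsto(g+h,\eta)$, $h\in H$, and the image of $\P\otimes\nu$ under $(g,\eta,y)\mapsto(g,\eta+\delta_y)$ are absolutely continuous with respect to $\P$. Almost sure identities and limits are therefore preserved by these substitutions. In particular, approximating $\lb X,x\s\rb$ by discarding small jumps, we find that almost everywhere
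\begin{equation}\label{eq:Xshift}
X(g+h,\eta)=X(g,\eta)+h,\qquad X(g,\eta+\delta_y)=X(g,\eta)+y.
\end{equation}
Consequently $\mu*\delta_h\ll\mu$ and $\mu*\nu\ll\mu$.

For a complex Hilbert space $\H$, let $\Gamma(\H)$ be the symmetric Fock space and let $\ev(v)=(v^{\otimes n}/\sqrt{n!})_{n\ge0}$ be the exponential vector of $v\in\H$. These vectors are linearly independent, depend continuously on $v$, and satisfy $(\ev(v)|\ev(w))=\exp(v|w)$. They are total when $v$ runs through a dense set \cite{Gui}.

The Wiener-It\^o decompositions of $L^2(\gamma)$ and $L^2(\P_\Pi)$ \cite{Bo,LP} combine to a unitary operator $U:L^2(\P)\to\Gamma(\H_\mu)$. For $v=(k,u)\in\H_\mu$, the function $\calE(v):=U^{-1}\ev(v)$ is given by
$$\calE(v)(g,\eta)=e_k(g)\,\calE_\Pi(u)(\eta),$$
where
$$e_k=\exp\big(\phi_k-\tfrac12[k,k]\big),\qquad \calE_\Pi(u)=\sum_{n=0}^\infty\frac1{n!}I_n(u^{\otimes n}).$$
Here $\phi_k$ is the element of the first Gaussian chaos associated with $k$, and $I_n$ is the $n$-fold Poisson integral. If $u=\sum_la_l\one_{C_l}$ is a simple function, with disjoint sets $C_l$ of finite $\nu$-measure, then
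\begin{equation}\label{eq:simple}
\calE_\Pi(u)(\eta)=e^{-\int u\,d\nu}\prod_l(1+a_l)^{\eta(C_l)}.
\end{equation}
It follows, first for simple $u$ and then by approximation in general, that almost everywhere
\begin{equation}\label{eq:Eshift}
\begin{aligned}
\calE(v)(g+h,\eta)&=e^{[k,h]}\calE(v)(g,\eta),\\
\calE(v)(g,\eta+\delta_y)&=(1+u(y))\,\calE(v)(g,\eta).
\end{aligned}
\end{equation}

We define the isometry
$$J_\mu:L^2(E,\mu)\to\Gamma(\H_\mu),\qquad J_\mu f:=U(f\circ X).$$
This is the map $\bigoplus_n\frac1{\sqrt{n!}}\E_\mu D^n$ which appears in the commutative diagrams of \cite{AN1,AN2}. The next lemma is a converse to \eqref{eq:Eshift}. Its proof uses the Last-Penrose formula \cite{LP}: if $G\in L^2(\P_\Pi)$ and $D_yG(\eta):=G(\eta+\delta_y)-G(\eta)$, then $\E D^nG\in L^2(\nu^{\otimes n})$ and $G=\sum_n\frac1{n!}I_n(\E D^nG)$.

\begin{lemma}\label{lem:eigen}
Let $H_0$ be a dense additive subgroup of $H$, and let $f:E\to\C$ be a bounded Borel function which is non-zero in $L^2(E,\mu)$. Suppose that there are a function $\chi:H_0\to\C$ and a Borel function $u:E\to\C$ such that
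\begin{align*}
f(x+h)&=\chi(h)f(x)&&\text{for $\mu$-almost all $x$, for each $h\in H_0$},\\
f(x+y)&=(1+u(y))f(x)&&\text{for $\mu\otimes\nu$-almost all $(x,y)$}.
\end{align*}
Then $\E_\mu f\neq0$, $u\in L^2(E,\nu)$, $\chi=e^{[k,\cdot]}$ for a unique $k\in H_\C$, and
$$J_\mu f=(\E_\mu f)\,\ev(k,u).$$
\end{lemma}

\begin{proof}
Put $c=\E_\mu f$ and $G(\eta)=\int f(X(g,\eta))\,\gamma(dg)$. By the Cameron-Martin formula and \eqref{eq:Xshift},
\begin{equation}\label{eq:CM}
\int_Ef(X(g,\eta))\,e_h(g)\,\gamma(dg)=\chi(h)G(\eta),\qquad h\in H_0.
\end{equation}
The functions $e_h$, $h\in H_0$, are total in $L^2(\gamma)$, so these integrals determine $f\circ X$. In particular $G\ne0$.

The second hypothesis gives $D_yG=u(y)G$, and by induction $D^n_{y_1,\dots,y_n}G=u(y_1)\cdots u(y_n)G$ almost everywhere. Thus $\E D^nG=c\,u^{\otimes n}$. The Last-Penrose formula now shows that $c\ne0$, $u\in L^2(E,\nu)$ and $G=c\,\calE_\Pi(u)$.

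Integrating \eqref{eq:CM} with respect to $\eta$ and dividing by $c$, we see that $\chi$ extends continuously to $H$. The first hypothesis gives $\chi(0)=1$ and $\chi(h+h')=\chi(h)\chi(h')$. Hence $\chi=e^{[k,\cdot]}$ for a unique $k\in H_\C$. Since $\int e_ke_h\,d\gamma=e^{[k,h]}$, the identities \eqref{eq:CM} also hold with $c\,\calE(k,u)$ in place of $f\circ X$. These two functions are therefore equal.
\end{proof}

Taking $f=K_{\mu,x\s}$ we obtain
\begin{equation}\label{eq:JK}
J_\mu K_{\mu,x\s}=\ev(b_\mu(x\s)),\qquad x\s\in E\s.
\end{equation}

\section{Affine maps and exponential martingale vectors}\label{sec:affine}

We keep the infinitely divisible measure $\mu$ and its data $H$ and $\nu$. Our aim is to find all maps $T$ for which \eqref{eq:JK} has an analogue with $x\s\circ T$ in place of $x\s$.

\begin{definition}\label{def:affine}
A Borel map $T:E\to F$ is {\em $\mu$-affine} if there are a map $S:H\to F$ and a Borel map $\tau:E\to F$ such that
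\begin{align*}
T(x+h)-T(x)&=Sh&&\text{for $\mu$-almost all $x$, for each $h\in H$},\\
T(x+y)-T(x)&=\tau(y)&&\text{for $\mu\otimes\nu$-almost all $(x,y)$}.
\end{align*}
In this case $\nu_T$ denotes the restriction of $\tau(\nu)$ to $F\setminus\{0\}$.
\end{definition}

Since $\mu*\delta_h\ll\mu$ and $\mu*\nu\ll\mu$, this property is not affected by changing $T$ on a $\mu$-null set.

\begin{example}
A Borel linear map $T$ is $\mu$-affine, with $S=T|_H$ and $\tau=T$. For a different example, let $\mu$ be the law of $N_1+\sqrt2N_2$, where $N_1$ and $N_2$ are independent Poisson variables. Then $T(m+\sqrt2n):=n$ is $\mu$-affine, but it does not agree $\mu$-almost everywhere with any map $x\mapsto cx+d$. Proposition \ref{prop:converse} provides many more examples.
\end{example}

\begin{proposition}\label{prop:affine}
For a Borel map $T:E\to F$ the following are equivalent:
\begin{enumerate}
\item $T$ is $\mu$-affine;
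\item for each $x\s\in F\s$, $J_\mu(e^{ix\s}\circ T)$ is a multiple of an exponential vector;
\item the law of $(X,T(X))$ is infinitely divisible on $E\times F$.
\end{enumerate}
In this case $S$ is a bounded linear operator, and $T(\mu)$ is infinitely divisible with Gaussian covariance $SS\s$ and L\'evy measure $\nu_T$. Moreover, with
$$b_T(x\s):=(iS\s x\s,\ e^{ix\s}\circ\tau-1)\in\H_\mu,$$
we have
\begin{equation}\label{eq:bT}
J_\mu K_{\mu,x\s\circ T}=\ev(b_T(x\s)),\qquad k_{T(\mu)}(x\s,y\s)=(b_T(x\s)|b_T(y\s)).
\end{equation}
\end{proposition}

\begin{proof}
We first show that (1) implies (2) and the additional assertions. Apply Lemma \ref{lem:eigen} to $f=e^{ix\s}\circ T$, with $\chi(h)=e^{i\lb Sh,x\s\rb}$ and $u=e^{ix\s}\circ\tau-1$. This gives (2) and shows that $\wh{T(\mu)}$ has no zeros. It also shows that $h\mapsto e^{it\lb Sh,x\s\rb}$ is continuous for every $t\in\R$. By L\'evy's continuity theorem, applied to Dirac measures, $h\mapsto\lb Sh,x\s\rb$ is continuous. The map $S$ is additive because $\mu*\delta_h\ll\mu$. Hence it is linear, and it is bounded by the closed graph theorem. The vector $k$ of the lemma is therefore $iS\s x\s$, which proves the first identity in \eqref{eq:bT}.

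The map $x\s\mapsto K_{\mu,x\s\circ T}$ is continuous into $L^2(E,\mu)$, so $b_T$ is continuous. By \eqref{eq:KK}, the two sides of the second identity in \eqref{eq:bT} have the same exponential. They are continuous and vanish at $(0,0)$, so they are equal. By Lemma \ref{lem:Sch}, $T(\mu)$ is infinitely divisible, and Proposition \ref{prop:total}(2) identifies its covariance and L\'evy measure.

(2)$\Rightarrow$(1): Let $e^{ix\s}\circ T\circ X=c\,\calE(k,u)$. This function has no zeros, so \eqref{eq:Xshift} and \eqref{eq:Eshift} give
$$e^{i\lb T(x+h)-T(x),x\s\rb}=e^{[k,h]},\qquad e^{i\lb T(x+y)-T(x),x\s\rb}=1+u(y)$$
almost everywhere. We use this for countably many $x\s$ whose exponentials separate points. It follows that $T(\cdot+h)-T(\cdot)$ is $\mu$-almost everywhere constant for each $h\in H$, and that the same is true of $T(\cdot+y)-T(\cdot)$ for $\nu$-almost all $y$. A Borel version of the latter constant is
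$$\tau(y)=\Theta^{-1}\Big(\int_E\Theta(T(x+y)-T(x))\,\mu(dx)\Big),\qquad\Theta(z):=\frac z{1+\n z\n}.$$

(1)$\Rightarrow$(3): The map $x\mapsto(x,T(x))$ is $\mu$-affine, so the first part of the proof applies to it.

(3)$\Rightarrow$(2): Let $\lambda$ be the law of $(X,T(X))$. Its first marginal is $\mu$, so by \eqref{eq:kb} there is an isometry $\iota:\H_\mu\to\H_\lambda$ with $\iota b_\mu(y\s)=b_\lambda(y\s,0)$ for $y\s\in E\s$. Define the isometry $W:L^2(\mu)\to L^2(\lambda)$ by $Wf(x,z)=f(x)$. By \eqref{eq:JK}, the operators $J_\mu$ and $\Gamma(\iota\s)J_\lambda W$ agree on the vectors $K_{\mu,y\s}$, and hence everywhere. Here $\Gamma(\iota\s)$ is the contraction $\ev(v)\mapsto\ev(\iota\s v)$. Since $\lambda$ is carried by the graph of $T$, we have $W(e^{ix\s}\circ T)=e^{i(0,x\s)}$ in $L^2(\lambda)$. Therefore
$$J_\mu(e^{ix\s}\circ T)=\wh\lambda(0,x\s)\,\ev(\iota\s b_\lambda(0,x\s)),$$
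which is (2).
\end{proof}

\section{Second quantisation: The general case}\label{sec:general}

From now on $\mu_1$ and $\mu_2$ are infinitely divisible measures on $E_1$ and $E_2$. The objects of Section \ref{sec:Fock} associated with $\mu_k$ are written $H_k$, $j_k$, $\nu_k$, $\H_k$, $b_k$, $J_k$. Let $T:E_1\to E_2$ be a Borel skew map with factor $\rho$. Since $\wh{\mu_2}$ has no zeros, neither have $\wh{T(\mu_1)}$ and $\wh\rho$. We shall use the identity \cite[Proposition 2.6]{AN1}
\begin{equation}\label{eq:PK}
P_TK_{\mu_2,x\s}=K_{\mu_1,x\s\circ T},\qquad x\s\in E_2\s.
\end{equation}

Let $A$ be a closed operator from $\H_2$ to $\H_1$; closed operators are always assumed to be densely defined. We define $\Gamma(A)$ to be the closure of the linear map $\ev(v)\mapsto\ev(Av)$, $v\in\Dom(A)$. This map is closable, because its adjoint extends the densely defined map $\ev(w)\mapsto\ev(A\s w)$, $w\in\Dom(A\s)$. For a contraction $A$ this is the usual contraction $\bigoplus_nA^{\otimes n}$. We say that $P_T$ is the {\it second quantisation of $A$} if the range of $J_2$ is contained in $\Dom(\Gamma(A))$ and $J_1P_T=\Gamma(A)J_2$.

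\begin{lemma}\label{lem:test}
The operator $P_T$ is the second quantisation of the closed operator $A$ if and only if $T$ is $\mu_1$-affine and the graph of $A$ contains all pairs $(b_2(x\s),b_T(x\s))$, $x\s\in E_2\s$.
\end{lemma}

\begin{proof}
If the condition holds, then \eqref{eq:JK}, \eqref{eq:bT} and \eqref{eq:PK} give $J_1P_Tf=\Gamma(A)J_2f$ for $f=K_{\mu_2,x\s}$. This extends to all $f\in L^2(E_2,\mu_2)$, since $J_1P_T$ and $J_2$ are bounded and $\Gamma(A)$ is closed.

Conversely, let $P_T$ be the second quantisation of $A$, and put $\Psi=J_1K_{\mu_1,x\s\circ T}$. Then $\Psi=\Gamma(A)\ev(b_2(x\s))$, so
$$(\Psi|\ev(tw))=\exp\big(t(b_2(x\s)|A\s w)\big),\qquad w\in\Dom(A\s),\ t\in\R.$$
Let $v$ be the one-particle component of $\Psi$. Differentiation at $t=0$ gives $(v|w)=(b_2(x\s)|A\s w)$. As $A^{**}=A$, this means that $b_2(x\s)\in\Dom(A)$ and $Ab_2(x\s)=v$. Taking $t=1$ we obtain $\Psi=\ev(v)$. By Proposition \ref{prop:affine}, $T$ is $\mu_1$-affine and $v=b_T(x\s)$.
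\end{proof}

Suppose now that the skew map $T$ is $\mu_1$-affine, with data $S$ and $\tau$. The next lemma extends \cite[Proposition 3.1]{AN1}. It shows that the Gaussian parts never cause an obstruction.

\begin{lemma}\label{lem:B}
There is a unique contraction $B:H_2\to H_1$ such that $Bj_2\s=S\s$.
\end{lemma}

\begin{proof}
We have $k_{\mu_2}=k_{T(\mu_1)}+k_\rho$, and $k_\rho$ is non-negative on the diagonal by \eqref{eq:KK}. Hence
$$t^2\n S\s x\s\n^2\le\n b_T(tx\s)\n^2\le\n b_2(tx\s)\n^2=t^2\n j_2\s x\s\n^2+\int_{E_2}|e^{itx\s}-1|^2\,d\nu_2.$$
For $t\ge1$ we have $t^{-2}|e^{its}-1|^2\le s^2\wedge4$. By dominated convergence the integral is $o(t^2)$ as $t\to\infty$. Thus $\n S\s x\s\n\le\n j_2\s x\s\n$, and it remains to recall that $j_2\s$ has dense range.
\end{proof}

The measures $\nu_2$ and $\nu_T$ have no mass at the origin, and we normalise functions $u$ on $E_2$ by $u(0)=0$. Then $\n u\circ\tau\n_{L^2(\nu_1)}=\n u\n_{L^2(\nu_T)}$.

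\begin{lemma}\label{lem:graph}
The closed linear span of the pairs $(b_2(x\s),b_T(x\s))$ in $\H_2\oplus\H_1$ is
$$\calG=\big\{\big((h,u),(Bh,u\circ\tau)\big):\ h\in(H_2)_\C,\ u\in L^2(E_2,\nu_2+\nu_T)\big\}.$$
\end{lemma}

\begin{proof}
The squared norm of $((h,u),(Bh,u\circ\tau))$ is $\n h\n^2+\n Bh\n^2+\n u\n^2_{L^2(\nu_2+\nu_T)}$. The parametrisation of $\calG$ by $(h,u)$ is therefore an isomorphism from $(H_2)_\C\oplus L^2(\nu_2+\nu_T)$ onto $\calG$. It maps the vectors $(ij_2\s x\s,e^{ix\s}-1)$ to the given pairs. These vectors are total by Proposition \ref{prop:total}(1), applied to the measure $\nu_2+\nu_T$.
\end{proof}

If $\nu_T\ll\nu_2$, then $\calG$ is the graph of the operator
$$A_T(h,u):=(Bh,\ u\circ\tau),\qquad\Dom(A_T)=(H_2)_\C\oplus L^2(E_2,\nu_2+\nu_T).$$
It is closed, and its domain is dense in $\H_2$ since it contains the vectors $b_2(x\s)$. For linear $T$ we have $B=(T|_{H_1})\s$ and $\tau=T$, so $A_T$ is given by the same formula as the operator denoted by $T\s$ in \cite{AN1,AN2}.

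If $\nu_T\not\ll\nu_2$, choose a Borel set $C\subseteq E_2\setminus\{0\}$ with $\nu_2(C)=0<\nu_T(C)<\infty$. Taking $h=0$ and $u=\one_C$, we see that $\calG$ contains a pair $(0,w)$ with $w\ne0$. Then $\calG$ is not contained in the graph of any operator. Together with Lemma \ref{lem:test}, this proves the following result.

\begin{theorem}\label{thm:closed}
Let $T$ be a Borel skew map for a pair $(\mu_1,\mu_2)$ of infinitely divisible measures. Then $P_T$ is the second quantisation of a closed operator if and only if $T$ is $\mu_1$-affine and $\nu_T\ll\nu_2$. The operators with this property are precisely the closed extensions of $A_T$, and
$$\n A_T\n^2=\max\Big\{\n B\n^2,\ \Big\n\frac{d\nu_T}{d\nu_2}\Big\n_{L^\infty(\nu_2)}\Big\}\in[0,\infty].$$
\end{theorem}

We can now prove our main theorem. For linear $T$, the implication (3)$\Rightarrow$(1) is the result of \cite{AN2}.

\begin{theorem}\label{thm:main}
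Let $T$ be a Borel skew map, with factor $\rho$, for a pair $(\mu_1,\mu_2)$ of infinitely divisible measures. Let $X_1$ and $R$ be independent with laws $\mu_1$ and $\rho$. The following are equivalent:
\begin{enumerate}
\item there is a contraction $A:\H_2\to\H_1$ for which the diagram
\begin{equation*}
\begin{CD}
L^2(E_2,\mu_2) @>P_T>> L^2(E_1,\mu_1)\\
@VJ_2VV @VVJ_1V\\
\Gamma(\H_2) @>\Gamma(A)>> \Gamma(\H_1)
\end{CD}
\end{equation*}
commutes;
\item $T$ is $\mu_1$-affine and $\nu_T\le\nu_2$;
\item $T$ is $\mu_1$-affine and $\rho$ is infinitely divisible;
\item the law of $(X_1,T(X_1),R)$ is infinitely divisible.
\end{enumerate}
In this case $A$ is unique and equals $A_T$.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Theorem \ref{thm:closed}, since $\n B\n\le1$. So does uniqueness, because a bounded closed densely defined operator is everywhere defined.

Let $T$ be $\mu_1$-affine. By \eqref{eq:kb} and \eqref{eq:bT},
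$$k_\rho(x\s,y\s)=(b_2(x\s)|b_2(y\s))-(b_T(x\s)|b_T(y\s)).$$
This kernel is positive semidefinite if and only if $b_2(x\s)\mapsto b_T(x\s)$ extends to a linear contraction from $\H_2$ to $\H_1$. By Lemmas \ref{lem:Sch} and \ref{lem:test}, (1) and (3) are equivalent.

Finally, a product measure is infinitely divisible if and only if both marginals are. Hence (3) and (4) are equivalent by Proposition \ref{prop:affine}.
\end{proof}

\begin{remark}
Condition (1) is unaffected by two natural relaxations.

(a) Replace $J_k$ by any isometry $J_k'$ into a symmetric Fock space which maps each $K_{\mu_k,x\s}$ to an exponential vector $\ev(v_k(x\s))$. As in the proof of \eqref{eq:bT}, we get $(v_k(x\s)|v_k(y\s))=k_{\mu_k}(x\s,y\s)$. Hence $v_k=\iota_kb_k$ for an isometry $\iota_k$, and $J_k'=\Gamma(\iota_k)J_k$. If $J_1'P_T=\Gamma(A')J_2'$ for a contraction $A'$, then (1) holds with $A=\iota_1\s A'\iota_2$.

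(b) Let $T$ be $\mu_1$-affine and suppose only that $P_T=J_1\s\Gamma(A)J_2$ for a contraction $A$. Testing on exponential martingale vectors gives
$$\exp(b_T(x\s)|b_1(y\s))=\exp(Ab_2(x\s)|b_1(y\s)).$$
By continuity in $y\s$ the exponents agree. Thus $Ab_2=b_T$, and (1) holds.
\end{remark}

In (4) it is not enough to consider the initial and final states of the transition.

\begin{example}\label{ex:Laplace}
Let $\xi_1$ and $\xi_2$ be independent standard exponential variables, and put $X_1=\xi_1-\xi_2$, $R=\min(\xi_1,\xi_2)$ and $T(x)=x^+$. By the lack of memory property, $R$ is exponential and independent of $X_1$. Since $T(X_1)+R=\xi_1$, the map $T$ is skew for the laws of $X_1$ and $\xi_1$. Both $\rho$ and the joint law of $(X_1,T(X_1)+R)=(\xi_1-\xi_2,\xi_1)$ are infinitely divisible. However, $\nu_1\ne0$, and for $y\ne0$ the function $x\mapsto(x+y)^+-x^+$ is not $\mu_1$-almost everywhere constant. So $P_T$ is not the second quantisation of any closed operator.
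\end{example}

\section{Second quantisation: Failure outside the Gaussian case}\label{sec:fail}

Two familiar factorisations show that the conditions on $\nu_T$ can fail for linear maps on the real line.

\begin{example}\label{ex:geom}
For $0<p<1$, let $G_p$ be the geometric law with weights $(1-p)p^n$, $n\ge0$. Its L\'evy measure is $\sum_{n\ge1}\frac{p^n}n\delta_n$. Fix an integer $d\ge2$. The quotient and the remainder of a $G_p$-distributed variable on division by $d$ are independent, and the quotient has law $G_{p^d}$. Thus $Tx=dx$ is a skew operator for $(G_{p^d},G_p)$. We have
$$\nu_T(\{dn\})=\frac{p^{dn}}n=d\,\nu_2(\{dn\}).$$
By Theorem \ref{thm:closed}, $P_T$ is the second quantisation of the operator $u\mapsto u\circ T$, which has norm $\sqrt d$.
\end{example}

\begin{example}\label{ex:exp}
The integer part and the fractional part of a standard exponential variable are independent, and the former has law $G_{1/e}$. Thus the identity is a skew operator from $G_{1/e}$ to the exponential law. Here $\nu_T$ is atomic, whereas $\nu_2(dx)=x^{-1}e^{-x}\,dx$ on $(0,\infty)$. So $P_T$ is not the second quantisation of any closed operator.
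\end{example}

All these measures are of pure jump type. The assertion in \cite[Theorem 4.4]{AN1} that $u\mapsto u\circ T$ is a contraction therefore needs a further hypothesis, and by Theorem \ref{thm:main} the infinite divisibility of $\rho$ is exactly what is required. The argument given there uses the surjectivity of the Last-Penrose isometry on $L^2(\P_\Pi)$, but $J_2$ itself need not be surjective.

We next show that every non-zero jump part gives rise to a counterexample. For a finite signed measure $\lambda$ we write
$$\exp(\lambda)=\sum_{n=0}^\infty\frac{\lambda^{*n}}{n!},\qquad\pi(\lambda)=e^{-\lambda(E)}\exp(\lambda).$$
If $\exp(\lambda)\ge0$, then $\pi(\lambda)$ is a probability measure with characteristic function $\exp\int(e^{ix\s}-1)\,d\lambda$.

\begin{lemma}\label{lem:mask}
Let $\kappa$ be a non-zero finite measure on $E$ carried by a set of the form $V=\{x:\ |\lb x,x_0\s\rb-1|<\frac1{10}\}$. Then there is a finite measure $m$ such that $m(V\cup\{0\})=0$ and $\exp(m-\kappa)\ge0$.
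\end{lemma}

\begin{proof}
Choose $z\in E$ with $\lb z,x_0\s\rb=\frac12$, and $c>0$ with $c\kappa(E)<1$. Put
$$r=\sum_{n=0}^\infty c^n\kappa^{*n},\qquad m_0=(\delta_z+\delta_{-z})*r.$$
The image of $\delta_{\pm z}*\kappa^{*n}$ under $x_0\s$ is carried by the closed interval with centre $n\pm\frac12$ and radius $\frac n{10}$. None of these intervals meets $\{0\}\cup(\frac9{10},\frac{11}{10})$, so $m_0(V\cup\{0\})=0$.

Let $s=\exp(m_0)-\delta_0$. From $c\,\kappa*r\le r$ we get $c\,\kappa*m_0\le m_0$, and hence $c\,\kappa*s\le s$. Also
$$s\ge\tfrac12m_0*m_0\ge r*r\ge r\ge c\kappa.$$
With $L=2/c$ it follows that $\kappa*\exp(m_0)=\kappa+\kappa*s\le L\exp(m_0)$. By iteration, $\kappa^{*n}*\exp(m_0)\le L^n\exp(m_0)$. For an integer $N\ge L/\log2$ we obtain
$$\exp\Big(m_0-\frac\kappa N\Big)\ge\Big(1-\sum_{n=1}^\infty\frac{(L/N)^n}{n!}\Big)\exp(m_0)=(2-e^{L/N})\exp(m_0)\ge0.$$
Taking the $N$-th convolution power shows that $m=Nm_0$ has the required properties.
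\end{proof}

In the next theorem, Gaussian measures may be degenerate and need not be centred.

\begin{theorem}\label{thm:fail}
Let $\mu_1$ be infinitely divisible and let $T:E_1\to E_2$ be $\mu_1$-affine, for instance bounded and linear. Call an infinitely divisible measure $\mu_2$ admissible if $T$ is a skew map for $(\mu_1,\mu_2)$.
\begin{enumerate}
\item If $T(\mu_1)$ is Gaussian, then $P_T$ is the second quantisation of a contraction for every admissible $\mu_2$.
\item If $T(\mu_1)$ is not Gaussian, there is an admissible $\mu_2$ for which $P_T$ is not the second quantisation of any closed operator. Moreover, for each $1<M<\infty$ there is an admissible $\mu_2$ for which $\nu_T\ll\nu_2$ and $\n A_T\n=M$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we have $\nu_T=0$, and Theorem \ref{thm:main} applies.

In case (2), take a point $x_0\ne0$ in the support of $\nu_T$ and a functional $x_0\s$ with $\lb x_0,x_0\s\rb=1$. Let $V$ be as in Lemma \ref{lem:mask}. The restriction $\kappa$ of $\nu_T$ to $V$ is non-zero and finite. Let $m$ be given by the lemma. For $0<\theta\le1$ we have
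$$\exp(m-\theta\kappa)=\exp(m-\kappa)*\exp((1-\theta)\kappa)\ge0,$$
so $\rho:=\pi(m-\theta\kappa)$ is a probability measure. Put $\mu_2=T(\mu_1)*\rho$. Then
$$k_{\mu_2}(x\s,y\s)=[S\s x\s,S\s y\s]+\int_{E_2}(e^{ix\s}-1)(e^{-iy\s}-1)\,d(\nu_T-\theta\kappa+m),$$
and the measure $\nu_T-\theta\kappa+m$ is non-negative. By Lemma \ref{lem:Sch} and Proposition \ref{prop:total}(2), $\mu_2$ is infinitely divisible with L\'evy measure $\nu_2=\nu_T-\theta\kappa+m$.

We have $\nu_2=(1-\theta)\nu_T$ on $V$ and $\nu_2\ge\nu_T$ off $V$. For $\theta=1$ this gives $\nu_T\not\ll\nu_2$. For $\theta<1$ it gives $\nu_T\ll\nu_2$ with $\n d\nu_T/d\nu_2\n_\infty=(1-\theta)^{-1}$. Both assertions now follow from Theorem \ref{thm:closed}.
\end{proof}

The failure also occurs when $\mu_1=\mu_2$. For earlier examples of infinitely divisible laws $\mu=T(\mu)*\rho$ in which $\rho$ is not infinitely divisible, see \cite{LS}.

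\begin{example}
Let $E=\R$ and $Tx=x/2$. For $\kappa=\delta_1$ and $x_0\s=1$, the measure $m$ constructed in Lemma \ref{lem:mask} is carried by $\mathbb Z+\frac12$ and has a finite first moment. Hence $\nu:=\delta_2+\sum_{n\ge0}T^n(m)$ satisfies $\int|x|\,d\nu<\infty$. Let $\mu$ have characteristic function $\exp\int(e^{itx}-1)\,\nu(dx)$. Since $\nu+\delta_1=T(\nu)+\delta_2+m$, we have
$$\mu=T(\mu)*\pi(\delta_2)*\pi(m-\delta_1).$$
But $\nu(\{1\})=0$ and $T(\nu)(\{1\})=1$. Thus the operator $P_T$ on $L^2(\R,\mu)$ is not the second quantisation of any closed operator.
\end{example}

\section{Second quantisation: The chaotic case}\label{sec:chaotic}

\begin{definition}
An infinitely divisible measure $\mu$ is {\em chaotic} if $J_\mu$ is surjective.
\end{definition}

Equivalently, the Gaussian part $g$ and the jump configuration $\eta$ are almost surely measurable functions of $X(g,\eta)$. Gaussian measures and Poisson laws are chaotic. So is the law on $L^2(0,1)$ of any real L\'evy process: here $\eta$ has one point $z\one_{[t,1]}$ for each jump of size $z$ at time $t$, and the jumps can be read off from the path.

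The next result is derived from the theorems of Cram\'er and Raikov \cite{LO}. They state that every convolution factor of a normal law on $\R$ is normal, and that every convolution factor of a Poisson law with parameter $\ell$ is a translate of a Poisson law with parameter at most $\ell$. Degenerate laws are included in both statements.

\begin{proposition}\label{prop:CR}
Let $\mu$ be chaotic, with L\'evy measure $\nu$. Suppose that $\mu=\alpha*\rho$, where $\rho$ is a probability measure and $\alpha$ is infinitely divisible with L\'evy measure $\nu_\alpha$. Then $\nu_\alpha\le\nu$ and $\rho$ is infinitely divisible.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, applied to the identity map, it suffices to prove that $\nu_\alpha\le\nu$. Let $\kappa$ be the restriction of $\nu_\alpha$ to the complement of a ball around $0$. We must show that $\kappa\le\nu$, and we may assume that $\kappa\ne0$. As $\pi(\kappa)$ is a factor of $\alpha$, we have $\mu=\pi(\kappa)*\sigma$ for some probability measure $\sigma$. Expanding $\pi(\kappa)$ gives
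\begin{equation}\label{eq:ac}
\sigma*\kappa^{*n}\ll\mu\quad(n\ge0),\qquad\mu*\kappa\ll\mu.
\end{equation}

{\it Step 1}. Let $q:E\to\R$ be $\mu$-affine. We claim that there is a Borel function $c_q$ such that
\begin{equation}\label{eq:cq}
q(x+y)-q(x)=c_q(y)\qquad\text{for $\mu\otimes\kappa$-almost all $(x,y)$}.
\end{equation}
Denote the left hand side by $\Delta(x,y)$. Since $\mu*\kappa\ll\mu$, the identities of Definition \ref{def:affine} hold at $x+y$ as well as at $x$. Subtracting them, we obtain $\Delta(x+h,y)=\Delta(x,y)$ for $\mu\otimes\kappa$-almost all $(x,y)$, for each $h\in H$. In the same way $\Delta(x+z,y)=\Delta(x,y)$ for $\mu\otimes\kappa\otimes\nu$-almost all $(x,y,z)$.

Let $H_0$ be a countable dense subgroup of $H$. By Fubini's theorem, for $\kappa$-almost all $y$ the function $2+\arctan\Delta(\cdot,y)$ satisfies the hypotheses of Lemma \ref{lem:eigen} with $\chi=1$ and $u=0$. It is therefore $\mu$-almost everywhere constant. This proves \eqref{eq:cq}, with $c_q(y)=\tan\E_\mu\arctan\Delta(\cdot,y)$.

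{\it Step 2}. Let $Z,N,Y_1,Y_2,\dots$ be independent, where $Z$ has law $\sigma$, $N$ is Poisson with parameter $\kappa(E)$, and each $Y_l$ has law $\kappa/\kappa(E)$. By \eqref{eq:ac} we may apply \eqref{eq:cq} to one summand at a time, and obtain
$$q\Big(Z+\sum_{l=1}^NY_l\Big)=q(Z)+\sum_{l=1}^Nc_q(Y_l)\quad\text{almost surely}.$$
Thus $q(\mu)$ has a compound Poisson factor whose L\'evy measure is the restriction of $c_q(\kappa)$ to $\R\setminus\{0\}$.

Let $h\in H$ and let $C$ be a Borel set with $\nu(C)<\infty$. As $\mu$ is chaotic, there are Borel functions $w_h$ and $n_C$ on $E$ such that almost surely
$$w_h(X(g,\eta))=\phi_h(g),\qquad n_C(X(g,\eta))=\eta(C).$$
By \eqref{eq:Xshift} they are $\mu$-affine. Their laws are normal and Poisson with parameter $\nu(C)$, respectively. Write $c_C$ for $c_{n_C}$. The theorems of Cram\'er and Raikov, and the uniqueness of L\'evy measures, give
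\begin{equation}\label{eq:01}
c_{w_h}=0\ \text{ and }\ c_C\in\{0,1\}\quad\kappa\text{-almost everywhere},\qquad\kappa\{c_C=1\}\le\nu(C).
\end{equation}

{\it Step 3}. The map $C\mapsto c_C$ is finitely additive, because $C\mapsto n_C$ is. By \eqref{eq:01}, the functions $c_{C_l}$ belonging to finitely many disjoint sets $C_l$ are therefore indicators of $\kappa$-almost disjoint sets, and
$$\Lambda\Big(\sum_la_l\one_{C_l}\Big):=\sum_la_lc_{C_l}$$
extends to a linear contraction $\Lambda:L^2(\nu)\to L^2(\kappa)$.

For $v=(k,u)\in\H_\mu$ put $f_v=J_\mu^{-1}\ev(v)$. If $u=\sum_la_l\one_{C_l}$ is simple, then by \eqref{eq:simple} the function $f_v$ is a constant multiple of
$$\exp(w_{\operatorname{Re}k}+iw_{\operatorname{Im}k})\prod_l(1+a_l)^{n_{C_l}}.$$
Hence \eqref{eq:cq} and \eqref{eq:01} give
$$f_v(x+y)=(1+\Lambda u(y))f_v(x)\qquad\text{for $\mu\otimes\kappa$-almost all $(x,y)$}.$$
This extends to all $v\in\H_\mu$ by passing to almost everywhere convergent subsequences, which is legitimate as $\mu*\kappa\ll\mu$.

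For $v=b_\mu(x\s)$ we have $f_v=K_{\mu,x\s}$, and we conclude that $\Lambda(e^{ix\s}-1)=e^{ix\s}-1$ in $L^2(\kappa)$. Therefore $\n u\n_{L^2(\kappa)}\le\n u\n_{L^2(\nu)}$ for all $u$ in the linear span of the functions $e^{ix\s}-1$. By Proposition \ref{prop:total}(1) this span is dense in $L^2(\nu+\kappa)$. The inequality thus holds for indicators of sets of finite $\nu$-measure, and so $\kappa\le\nu$.
\end{proof}

\begin{theorem}\label{thm:chaotic}
Let $\mu_1$ be infinitely divisible and let $\mu_2$ be chaotic. Then for every $\mu_1$-affine skew map $T$, and in particular for every linear one, the factor $\rho$ is infinitely divisible and $P_T$ is the second quantisation of the contraction $A_T$. Moreover, $P_T\s P_T$ is unitarily equivalent to $\Gamma(A_T\s A_T)$, where
$$A_T\s A_T(h,u)=\Big(B\s Bh,\ \frac{d\nu_T}{d\nu_2}\,u\Big).$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:affine}, $T(\mu_1)$ is infinitely divisible. Apply Proposition \ref{prop:CR} with $\alpha=T(\mu_1)$, and then Theorem \ref{thm:main}. Since $J_1$ is an isometry, we have $P_T\s P_T=J_2\s\Gamma(A_T\s A_T)J_2$, and $J_2$ is unitary. The formula for $A_T\s A_T$ follows from $\n A_T(h,u)\n^2=\n Bh\n^2+\int|u|^2\,d\nu_T$.
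\end{proof}

When $\mu_1$ is chaotic, all the contractions allowed by Theorem \ref{thm:main} actually occur. The Gaussian case of this statement is \cite[Proposition 3.2]{AN1}.

\begin{proposition}\label{prop:converse}
Let $\mu_1$ be chaotic and let $\mu_2$ be infinitely divisible. Let $B:H_2\to H_1$ be a contraction, and let $\tau:E_1\to E_2$ be a Borel map such that $\tau(\nu_1)\le\nu_2$ on $E_2\setminus\{0\}$. Then there is a $\mu_1$-affine skew map $T$ for $(\mu_1,\mu_2)$ with $A_T(h,u)=(Bh,u\circ\tau)$.
\end{proposition}

\begin{proof}
We use two standard facts \cite{Bo,Lin}: a positive symmetric operator dominated by a Gaussian covariance is a Gaussian covariance, and a measure dominated by a L\'evy measure is a L\'evy measure.

Put $S=j_2B\s$, so that $SS\s\le j_2j_2\s$, and let $(h_n)$ be an orthonormal basis of $H_1$. The restriction $\eta'$ of $\tau(\eta)$ to $E_2\setminus\{0\}$ is a Poisson random measure with intensity $\nu'\le\nu_2$. Hence
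$$Y(g,\eta):=\sum_n\phi_{h_n}(g)\,Sh_n+\int_{E_2}x\,\overline{\eta'}(dx)$$
is a well defined $E_2$-valued random variable. As in \eqref{eq:Xshift}, we have $Y(g+h,\eta)=Y(g,\eta)+Sh$ and $Y(g,\eta+\delta_y)=Y(g,\eta)+\tau(y)$. Since $\mu_1$ is chaotic, $Y=T(X)$ for a Borel map $T$, which is then $\mu_1$-affine with data $S$ and $\tau$.

Let $\rho_0$ be infinitely divisible with covariance $j_2j_2\s-SS\s$ and L\'evy measure $\nu_2-\nu'$. By Proposition \ref{prop:affine}, $T(\mu_1)*\rho_0$ has the same covariance and L\'evy measure as $\mu_2$. A suitable translate of $\rho_0$ is therefore a skew convolution factor for $T$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fail} settles which $\mu_1$ and linear $T$ need no hypothesis on $\rho$. The corresponding question for $\mu_2$ is only reduced here to a problem in the arithmetic of measures. By Theorem \ref{thm:main}, all linear skew maps into $\mu_2$ give second quantisations of contractions if and only if every infinitely divisible factor of $\mu_2$ has an infinitely divisible cofactor. This class contains the chaotic measures. It also contains the class $I_0$ of measures all of whose factors are infinitely divisible, the description of which is a classical problem \cite{LO}. We do not know whether it coincides with $I_0$.
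\end{remark}

\appendix
\section{Totality of the vectors $b_\mu(x\s)$}

The measure $\nu$ below is not assumed to be a L\'evy measure, because the result is applied to $\nu_T$ before this is known.

\begin{proposition}\label{prop:total}
Let $H$ be a real Hilbert space and let $\ell:E\s\to H$ be linear. Let $\nu$ be a measure on $E$ such that $\nu(\{0\})=0$ and $e^{ix\s}-1\in L^2(\nu)$ for all $x\s\in E\s$. Put $b(x\s)=(i\ell x\s,e^{ix\s}-1)\in H_\C\oplus L^2(\nu)$.
\begin{enumerate}
\item If $\ell$ has dense range, the vectors $b(x\s)$ are total in $H_\C\oplus L^2(\nu)$.
\item The kernel $(b(x\s)|b(y\s))$ determines $\nu$ and the form $[\ell x\s,\ell y\s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $\{|e^{ix\s}-1|>1/n\}$ have finite measure and countably many of them cover $E\setminus\{0\}$, so $\nu$ is $\sigma$-finite. With $p_{x\s,y\s}:=(e^{ix\s}-1)(e^{iy\s}-1)$ we have
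\begin{equation}\label{eq:second}
b(x\s+y\s)-b(x\s)-b(y\s)=(0,p_{x\s,y\s}).
\end{equation}
We claim that the functions $p_{x\s,y\s}$ are total in $L^2(\nu)$. Let $u$ be orthogonal to all of them. For fixed $y\s$, the complex measure $(e^{iy\s}-1)\bar u\,d\nu$ is finite and has a constant Fourier transform. It is therefore a multiple of $\delta_0$, and hence zero. Using countably many $y\s$ whose exponentials separate points, we find that $u=0$.

By \eqref{eq:second}, the closed span of the vectors $b(x\s)$ contains $\{0\}\oplus L^2(\nu)$. It then contains all vectors $(\ell x\s,0)$ as well, which proves (1).

Suppose that $(\ell,\nu)$ and $(\ell',\nu')$ give the same kernel. By \eqref{eq:second}, the norms of $L^2(\nu)$ and $L^2(\nu')$ agree on the span of the functions $p_{x\s,y\s}$. This span is dense in $L^2(\nu+\nu')$ by the claim. Hence $\nu$ and $\nu'$ agree on all sets of finite $(\nu+\nu')$-measure, and so $\nu=\nu'$. Subtracting the integral terms from the two kernels completes the proof of (2).
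\end{proof}

\begin{thebibliography}{99}

\bibitem{AN1} D. Applebaum and J. van Neerven, Second quantisation for skew convolution products of measures in Banach spaces, {\it Electron. J. Probab.} {\bf 19} (2014), no. 11; arXiv:1305.5146.

\bibitem{AN2} D. Applebaum and J. van Neerven, Second quantisation for skew convolution products of infinitely divisible measures, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 18} (2015), 1550003; arXiv:1405.1276.

\bibitem{Bo} V. I. Bogachev, {\it Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{CMG} A. Chojnowska-Michalik and B. Goldys, Nonsymmetric Ornstein-Uhlenbeck semigroup as second quantized operator, {\it J. Math. Kyoto Univ.} {\bf 36} (1996), 481--498.

\bibitem{Cr} H. Cram\'er, On the factorization of certain probability distributions, {\it Ark. Mat.} {\bf 1} (1949), 61--65.

\bibitem{Gui} A. Guichardet, {\it Symmetric Hilbert Spaces and Related Topics}, Lecture Notes in Math. 261, Springer, 1972.

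\bibitem{LP} G. Last and M. D. Penrose, Poisson process Fock space representation, chaos expansion and covariance inequalities, {\it Probab. Theory Related Fields} {\bf 150} (2011), 663--690.

\bibitem{Lin} W. Linde, {\it Probability in Banach Spaces: Stable and Infinitely Divisible Distributions}, Wiley, 1986.

\bibitem{LPS} A. Lindner, L. Pan and K. Sato, On quasi-infinitely divisible distributions, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 8483--8520.

\bibitem{LS} A. Lindner and K. Sato, Properties of stationary distributions of a sequence of generalized Ornstein-Uhlenbeck processes, {\it Math. Nachr.} {\bf 284} (2011), 2225--2248.

\bibitem{LO} Yu. V. Linnik and I. V. Ostrovskii, {\it Decomposition of Random Variables and Vectors}, Amer. Math. Soc., 1977.

\bibitem{vN} J. M. A. M. van Neerven, Nonsymmetric Ornstein-Uhlenbeck semigroups in Banach spaces, {\it J. Funct. Anal.} {\bf 155} (1998), 495--535.

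\bibitem{PS} K. R. Parthasarathy and K. Schmidt, {\it Positive Definite Kernels, Continuous Tensor Products, and Central Limit Theorems of Probability Theory}, Lecture Notes in Math. 272, Springer, 1972.

\bibitem{Pesz} S. Peszat, L\'evy-Ornstein-Uhlenbeck transition semigroup as second quantized operator, {\it J. Funct. Anal.} {\bf 260} (2011), 3457--3473.

\bibitem{Rie} M. Riedle, Infinitely divisible cylindrical measures on Banach spaces, {\it Studia Math.} {\bf 207} (2011), 235--256; arXiv:1111.5538.

\bibitem{RvG} M. Riedle and O. van Gaans, Stochastic integration for L\'evy processes with values in Banach spaces, {\it Stochastic Process. Appl.} {\bf 119} (2009), 1952--1974.

\bibitem{Roy} E. Roy, Poisson suspensions and infinite ergodic theory, {\it Ergodic Theory Dynam. Systems} {\bf 29} (2009), 667--683; arXiv:0801.2667.

\end{thebibliography}

\end{document}
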